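\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\tempac}{acinv}
\newcommand{\acinv}[1]{\tempac^{\leq #1}}
\DeclareMathOperator{\fas}{fas}
\newcommand{\leqp}[1]{$(\leq\!#1)$}
\newcommand{\XOR}{\,\triangle\,}
\newcommand{\dth}{\,\mathrm{d}\theta}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\let\leq\leqslant
\let\geq\geqslant

\title{Making tournaments acyclic by inversions of size three:\\ a proof of Yuster's conjecture}
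\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set $X$ of vertices in a tournament is to reverse every arc that lies inside $X$. Yuster conjectured that every tournament on $n$ vertices can be made acyclic by $(\frac{1}{12}+o(1))n^2$ inversions of size at most $3$, and that only quasi-random tournaments need this many. The best upper bound known so far had the constant $\frac{257}{2592}\approx 0.0992$.

We prove both parts of the conjecture. The main step is an exact inequality: if $G$ is the graph formed by a minimum feedback arc set of a tournament on $n$ vertices, then $|E(G)|$ exceeds the fractional triangle packing number of $G$ by at most $n^2/6$.

For every fixed $p\geq 3$, the same inequality shows that $(\frac{1}{4\lfloor p^2/3\rfloor}+o(1))n^2$ inversions of size at most $p$ are always enough.

\medskip
\noindent{\bf Keywords:} Bounded-size inversions, Tournaments, Feedback arc sets, Triangle packings, Quasi-randomness.
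\end{abstract}

\section{Introduction}

A {\it tournament} is an orientation of a complete graph. The {\it inversion} of a set $X$ of vertices reverses all arcs between two vertices of $X$, and it is a {\it \leqp{p}-inversion} if $|X|\leq p$. For a tournament $T$ and an integer $p\geq 2$, we write $\acinv{p}(T)$ for the least number of \leqp{p}-inversions that turn $T$ into an acyclic tournament. The maximum of $\acinv{p}(T)$ over all tournaments on $n$ vertices is denoted by $\acinv{p}(n)$. Every oriented graph extends to a tournament, so the maximum over all oriented graphs is the same. Further notation is collected in Section~\ref{sec:preliminaries}.

The function $\acinv{p}(n)$ is known asymptotically at the two ends of the range, $p=2$ and $p=n$. In both cases random tournaments are extremal. For large fixed $p$ they are not, and so far the asymptotic value was not known for any fixed $p\geq 3$.

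This article determines the value for $p=3$, together with the extremal tournaments, and thereby confirms a conjecture of Yuster~\cite{yuster}. We review the literature first and state our results afterwards.

\subsection{Previous work}

Inversions were introduced by Belkhechine et al.~\cite{belkhechine}. Without a restriction on their size, the worst tournaments on $n$ vertices need $(1-o(1))n$ of them. This was shown independently by Alon et al.~\cite{alon} and by Aubian et al.~\cite{aubian}.

At the other end, $\acinv{2}(T)$ is the minimum size $\fas(T)$ of a feedback arc set, that is, the least number of backward arcs in an ordering of $V(T)$. Comparing an ordering with its reverse gives $\fas(T)\leq\frac12\binom n2$. By results of Spencer~\cite{spencer} and de la Vega~\cite{delavega}, we have $\acinv{2}(n)=\frac14n^2-\Theta(n^{3/2})$. A sequence of tournaments $T_n$ of order $n$ is {\it quasi-random} if $\fas(T_n)=(\frac14-o(1))n^2$. This is one of several equivalent definitions due to Chung and Graham~\cite{chunggraham}, and random tournaments satisfy it almost surely.

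\paragraph{Inversions of bounded size}

The study of fixed $p\geq 3$ was started by Yuster, who obtained the following bounds.

\begin{theorem}[Yuster~\cite{yuster}]\label{thm:yuster}
We have $\frac1{12}-o(1)\leq \acinv{3}(n)/n^2\leq\frac{257}{2592}+o(1)$. Moreover, for every $p\geq3$ there are $\epsilon_p>0$ and $\delta_p\geq 0$, with $\delta_p>0$ for all large $p$, such that
\[
\frac{1}{2p(p-1)}+\delta_p-o(1)\leq\frac{\acinv{p}(n)}{n^2}\leq\frac{1}{4\lfloor p^2/4\rfloor}-\epsilon_p+o(1).
\]
\end{theorem}

The lower bound for $p=3$ holds because a \leqp{3}-inversion reverses at most three arcs, so that
\begin{equation}\label{eq:lower}
\acinv{3}(T)\geq\tfrac13\fas(T).
\end{equation}
Yuster expected this bound to give the correct value.

\begin{conjecture}[Yuster~\cite{yuster}]\label{conj:yuster}
We have $\acinv{3}(n)=(\frac1{12}+o(1))n^2$, and this value is attained only by quasi-random tournaments.
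\end{conjecture}

The difficulty is that a smaller feedback arc set may be more expensive to reverse. A triangle of backward arcs costs one inversion, whereas a dense triangle-free set of backward arcs costs about one inversion for every two arcs. A tournament with $\frac15n^2$ backward arcs could thus conceivably be harder than a random one.

Bounded-size inversions have since been examined from several other directions. Bang-Jensen et al.~\cite{bangjensen} studied the complexity of computing $\acinv{p}$. Havet, Rambaud, and Silva~\cite{havet} studied the diameter of the associated reconfiguration graph, and they quote Theorem~\ref{thm:yuster} and the conjectured value as the current state of the problem.

H\"orsch and Picasarri-Arrieta~\cite{hoersch} considered \leqp{p}-inversions that make a digraph $k$-arc-strong. Their approximation algorithm~\cite[Section~6]{hoersch} starts from an {\it optimal} solution for $p=2$ and groups its arc reversals into larger inversions. To analyse it, they show that a minimum set of arc reversals is locally sparse: on a suitable piece of the digraph it can be exchanged for a given orientation or for the reverse of that orientation, and minimality is applied to the average of the two. This scheme has a parallel in the present article.

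\subsection{Our contributions}

\paragraph{Inversions of size three}

Our first two theorems together prove Conjecture~\ref{conj:yuster}.

\begin{theorem}\label{thm:main}
We have $\acinv{3}(n)=(\frac1{12}+o(1))n^2$.
\end{theorem}

\begin{restatable}{theorem}{thmextremal}\label{thm:extremal}
A sequence of tournaments $T_n$ of order $n$ satisfies $\acinv{3}(T_n)=(\frac1{12}+o(1))n^2$ if and only if it is quasi-random.
\end{restatable}

\paragraph{Larger inversions}

The upper bound in Theorem~\ref{thm:main} is the case $p=3$ of a general estimate.

\begin{restatable}{theorem}{thmallp}\label{thm:allp}
For every fixed $p\geq3$, we have $\acinv{p}(n)\leq\big(\frac{1}{4\lfloor p^2/3\rfloor}+o(1)\big)n^2$.
\end{restatable}

For large $p$, the explicit terms of Theorem~\ref{thm:yuster} place $\acinv{p}(n)/n^2$ between roughly $\frac{1}{2p^2}$ and $\frac1{p^2}$. Theorem~\ref{thm:allp} lowers the upper end to roughly $\frac{3}{4p^2}$.

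\paragraph{Triangles in minimum feedback arc sets}

All of the above rests on the next inequality, which has no error term. Here $\nu^*(G)$ is the fractional triangle packing number of $G$.

\begin{theorem}\label{thm:packing}
Let $T$ be a tournament on $n$ vertices, and let $G$ be the graph formed by the backward arcs of an ordering with $\fas(T)$ backward arcs. Then $|E(G)|-\nu^*(G)\leq\frac16n^2$.
\end{theorem}

Our first step resembles the averaging in~\cite{hoersch}, with acyclicity in place of arc-connectivity. We take an optimal solution for $p=2$ and average two competing solutions, in which a piece of the ordering has been reversed. This yields a family of linear inequalities for $G$ (Lemma~\ref{lem:exchange}). The main new step is to combine these inequalities, over the level sets of an optimal fractional triangle cover, into Theorem~\ref{thm:packing}. This is done in Section~\ref{sec:packing}.

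In Section~\ref{sec:grouping}, we group the arc reversals into inversions and obtain Theorems~\ref{thm:main} and~\ref{thm:allp}. The reduction to triangle packings used there follows Yuster~\cite{yuster}. Theorem~\ref{thm:extremal} is proved in Section~\ref{sec:extremal}.

\section{Preliminaries}\label{sec:preliminaries}

We fix our notation in Section~\ref{sec:notation} and list the known results we rely on in Section~\ref{sec:tools}.

\subsection{Notation}\label{sec:notation}

For a real number $x$, let $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$. The symmetric difference of two sets is denoted by $X\XOR Y$. For a function $w$ and a finite set $S$, we put $w(S)=\sum_{s\in S}w(s)$.

Let $T$ be a tournament with vertex set $V$, where $|V|=n$, and let $\pi$ be an ordering of $V$. An arc is {\it backward} if its head precedes its tail. The {\it back graph} of $\pi$ is the undirected graph $G$ on $V$ whose edges are the backward arcs. Reversing exactly these arcs makes $T$ acyclic. The {\it excess} of $\pi$ is $|E(G)|-\fas(T)$, and $\pi$ is {\it optimal} if its excess is zero.

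We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$ in $G$. For $u,v\in V$, let $\sigma(u,v)=-1$ if $uv\in E(G)$, and $\sigma(u,v)=1$ otherwise. In particular, $\sigma(u,u)=1$. For $X,Y\subseteq V$ and $u\in V$, we set
\[
\sigma(X,Y)=\sum_{x\in X}\sum_{x'\in Y}\sigma(x,x')\qquad\text{and}\qquad r(u)=\sigma(u,V)=n-2d(u).
\]

For a graph $H$, let $\nu_H(G)$ be the maximum number of pairwise edge-disjoint copies of $H$ in $G$. Its relaxation $\nu^*_H(G)$ is the maximum total of nonnegative weights on the copies of $H$ such that the copies through any edge have total weight at most $1$. We abbreviate $\nu^*_{K_3}$ to $\nu^*$.

\subsection{Preliminary results}\label{sec:tools}

By linear programming duality, $\nu_H^*(G)$ is the minimum of $x(E(G))$ over all functions $x\colon E(G)\to[0,1]$ that give each copy of $H$ weight at least $1$. Call $w\colon E(G)\to[0,1]$ {\it admissible} if every triangle of $G$ has weight at most $2$. Substituting $w=1-x$ gives the following.

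\begin{proposition}\label{prop:dual}
For every graph $G$, the maximum of $w(E(G))$ over all admissible functions $w$ equals $|E(G)|-\nu^*(G)$.
\end{proposition}

In the next two statements, the error terms are uniform over all graphs $G$ on $n$ vertices.

\begin{theorem}[Haxell and R\"odl~\cite{haxellrodl}]\label{thm:HR}
For every fixed graph $H$, we have $\nu_H(G)\geq\nu_H^*(G)-o(n^2)$.
\end{theorem}

\begin{theorem}\label{thm:blowups}
Let $t$ be a fixed positive integer.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item If $G$ contains no $K_{t,t}$, then $|E(G)|=o(n^2)$.
\item If $G$ contains no $K_{t,t,t}$, then $\nu_{K_3}(G)=o(n^2)$.
\end{enumerate}
\end{theorem}

Part~(i) is due to K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}. In part~(ii), the graph has $o(n^3)$ triangles by a theorem of Erd\H{o}s~\cite{erdos}, and the statement then follows from the triangle removal lemma of Ruzsa and Szemer\'edi~\cite{ruzsaszemeredi}.

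\section{Triangles in minimum feedback arc sets}\label{sec:packing}

The goal of this section is Theorem~\ref{thm:packing}. We prove it in the following stronger form, which is needed in Section~\ref{sec:extremal}.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Let $G$ be the back graph of an ordering of excess $\xi$ of a tournament on $n$ vertices. Then
\[
|E(G)|-\nu^*(G)\leq\frac{n^2}{6}+\frac{3\xi}{2}-\frac1{6n}\sum_{v\in V}\big((n-3d(v))^+\big)^2.
\]
\end{restatable}

Section~\ref{sec:exchange} contains the only property of orderings that we use. In Section~\ref{sec:rounding}, we describe how admissible functions are rounded. The two are combined in Section~\ref{sec:identity}.

\subsection{An exchange inequality}\label{sec:exchange}

For $X\subseteq Z\subseteq V$, we define
\begin{equation}\label{eq:F}
F(X,Z)=r(Z)-\sigma(X,Z)=\sigma(X,V\setminus Z)+r(Z\setminus X).
\end{equation}

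\begin{lemma}\label{lem:exchange}
If $\pi$ has excess $\xi$, then $F(X,Z)\geq-2\xi$ for all $X\subseteq Z\subseteq V$. In particular, $r(Z)\geq-2\xi$ for all $Z\subseteq V$.
\end{lemma}
\begin{proof}
Let $Q=Z\setminus X$ and $R=V\setminus Z$. Order $X$ and $R$ as in $\pi$, and order $Q$ as in the reverse of $\pi$. Let $\pi_1$ list these blocks as $X,Q,R$, and let $\pi_2$ list them as $R,Q,X$.

We compare the average number of backward arcs in $\pi_1$ and $\pi_2$ with $|E(G)|$. A pair inside $X$ or inside $R$ makes no difference. A pair $\{u,v\}$ inside $Q$ changes its status in both orderings, and so contributes $\sigma(u,v)$ to the difference. A pair $\{u,v\}$ meeting two blocks is backward in exactly one of the two orderings, and so contributes $\frac12\sigma(u,v)$. Hence the average equals
\begin{equation}\label{eq:average}
|E(G)|+\tfrac12\big(\sigma(Q,Q)-|Q|+\sigma(Q,X)+\sigma(Q,R)+\sigma(X,R)\big)=|E(G)|+\tfrac12\big(F(X,Z)-|Q|\big).
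\end{equation}
It is at least $\fas(T)=|E(G)|-\xi$, which gives the first statement. The second is the case $X=\emptyset$.
\end{proof}

For an optimal ordering, the case $X=Z$ is the familiar fact that at most half of the arcs across any cut are backward. This case suffices when $G$ is triangle-free. Indeed, let us cut at the neighborhoods, as Erd\H{o}s et al.~\cite{efps} do for the maximum cut problem. We get $d(v)^2\leq r(N(v))$ for every $v$, hence $3\sum_v d(v)^2\leq n\sum_v d(v)$, and $|E(G)|\leq\frac16n^2$ follows by the Cauchy--Schwarz inequality. The proof below is a weighted version of this computation. It needs the reversed block $Q$.

\subsection{Rounding the weights}\label{sec:rounding}

It is convenient to replace an admissible function $w$ by $y=3w-2$. Then $y$ takes values in $[-2,1]$, and its sum over every triangle is at most $0$. For $\theta\in(0,1)$ and $a\in[-2,1]$, let
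\[
f_\theta(a)=\begin{cases}3&\text{if }a>\theta,\\ 2&\text{if }-2\theta\leq a\leq\theta,\\ 0&\text{if }a<-2\theta.\end{cases}
\]
Then $\int_0^1f_\theta(a)\dth=2+a$. For $a,a'\in[-2,1]$, we define the symmetric function
\begin{equation}\label{eq:K}
K(a,a')=\int_0^1f_\theta(a)f_\theta(a')\dth-(2+a)-(2+a').
\end{equation}
Further, let $g_\theta(a)$ be the indicator of $a>\theta$, let $h_\theta(a)$ be the indicator of $a\geq-\theta/2$, and let
\[
M(a)=2+a-\int_0^1\big(g_\theta(a)+2h_\theta(a)\big)\dth.
\]

\begin{proposition}\label{prop:kernel}
The following hold whenever the arguments lie in $[-2,1]$.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item For $a,b\geq0$, we have
\[
K(a,b)=a+b+\min\{a,b\},\quad K(a,-b)=\max\{a-2b,\,-a-b\},\quad K(-a,-b)=-|a-b|.
\]
\item $K(a,a')^+=\int_0^1\big(g_\theta(a)g_\theta(a')+g_\theta(a)h_\theta(a')+h_\theta(a)g_\theta(a')\big)\dth$ for all $a,a'$.
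\item $0\leq M(a)\leq\frac32$ for all $a$, and $M(a)\geq\frac18$ if $-\frac{15}8\leq a\leq-\frac14$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a,b\geq0$. For the pairs $(a,b)$, $(a,-b)$, and $(-a,-b)$, the integral in~\eqref{eq:K} equals
\[
4+2a+2b+\min\{a,b\},\qquad 4-2b+(2a-b)^+,\qquad\text{and}\qquad 4-2\max\{a,b\},
\]
respectively. This gives~(i). For the same pairs, the integral in~(ii) equals $\min\{a,b\}+a+b$, $(a-2b)^+$, and $0$, which proves~(ii). Finally, $M(a)=0$ and $M(-b)=2-b-2(1-2b)^+=\min\{3b,2-b\}$, and~(iii) follows.
\end{proof}

The thresholds above were chosen to make the next lemma true.

\begin{lemma}\label{lem:triangle}
Let $a_1,a_2,a_3\in[-2,1]$ satisfy $a_1+a_2+a_3=-s$ with $s\geq0$, and let
\[
\Phi(a_1,a_2,a_3)=-\sum_{1\leq i<j\leq 3}\big(K(a_i,a_j)+K(a_i,a_j)^+\big).
\]
Then $\Phi\geq0$. If some $a_i$ is nonnegative, then $\Phi\geq s/2$.
\end{lemma}
\begin{proof}
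We may suppose that $a_1\geq a_2\geq a_3$, so $a_3\leq 0$. We write $K_{ij}$ for $K(a_i,a_j)$ and evaluate it by Proposition~\ref{prop:kernel}(i).
\begin{description}
\item[Case 1:] {\it $a_2\geq0$.}

Let $t=a_1+2a_2$ and $b=-a_3=a_1+a_2+s$. Then $K_{12}=t$. As $b\geq2a_2$, we have $K_{23}=-a_2-b=-t-s$. Moreover, $a_1-2b\leq-t$ and $-a_1-b\leq-2a_1-a_2\leq-t$, so $K_{13}\leq-t$. Hence $\Phi\geq-2t+(t+s)+t=s$.

\item[Case 2:] {\it $a_1\geq0>a_2$.}

Let $b_2=-a_2$, $b_3=-a_3$, and $t=b_3-b_2\geq 0$. Since $s=b_2+b_3-a_1$, we have
\[
K_{23}=-t,\qquad K_{13}=-t-\min\{s,\,a_1+b_2\},\qquad K_{12}=\max\{t-s,\,-a_1-b_2\}.
\]
Thus $K_{12}+K_{12}^+\leq2(t-s)^+=2t-2\min\{s,t\}$, and so
\[
\Phi\geq\min\{s,a_1+b_2\}+2\min\{s,t\}\geq\min\{s,b_2+t\}=\min\{s,b_3\}.
\]
This is at least $s/2$, because $s\leq2b_3$.

\item[Case 3:] {\it $a_1<0$.}

All three values $K_{ij}$ are nonpositive, so $\Phi\geq0$.\qedhere
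\end{description}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:identity}

Let $G$ be a back graph, let $w$ be admissible, and write $y_{uv}=3w(uv)-2$ for $uv\in E(G)$. For $v\in V$ and $\theta\in(0,1)$, let
\[
D_\theta(v)=\sum_{u\in N(v)}f_\theta(y_{uv}),\qquad
X_v^\theta=\{u\in N(v):y_{uv}>\theta\},\qquad
Z_v^\theta=\{u\in N(v):y_{uv}\geq-\theta/2\}.
\]
Note that $X_v^\theta\subseteq Z_v^\theta$. We consider the following five quantities:
\begin{align*}
S_0&=\sum_{v\in V}\int_0^1\big(n-D_\theta(v)\big)^2\dth,\\
S_1&=\sum_{v\in V}\int_0^1\big(F(X_v^\theta,X_v^\theta)+2F(X_v^\theta,Z_v^\theta)\big)\dth,\\
S_2&=\sum_{v\in V}\sum_{u\in N(v)}M(y_{uv})\,r(u),\\
S_3&=\sum_{v\in V}\ \sum_{\substack{(u,u')\in N(v)^2\\ uu'\notin E(G)}}K(y_{uv},y_{u'v})^-,\\
S_4&=2\sum_{\text{triangles }\{u,u',v\}\text{ of }G}\Phi(y_{uv},y_{u'v},y_{uu'}).
\end{align*}
The pairs with $u=u'$ are included in $S_3$.

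\begin{lemma}\label{lem:identity}
We have $n^3-6n\cdot w(E(G))=S_0+S_1+S_2+S_3+S_4$.
\end{lemma}
\begin{proof}
Let $D(v)=\int_0^1D_\theta(v)\dth=\sum_{u\in N(v)}(2+y_{uv})$, so that $\sum_vD(v)=6w(E(G))$. We use $\sum'$ for a sum over all $v\in V$ and all ordered pairs $(u,u')\in N(v)^2$. Inside such a sum, $K$ stands for $K(y_{uv},y_{u'v})$.

Expanding the square and using~\eqref{eq:K}, we obtain
\begin{equation}\label{eq:step1}
\sum_v\int_0^1D_\theta(v)^2\dth={\sum}'K+2\sum_vd(v)D(v).
\end{equation}
Next, $\sigma(u,u')K^+-K$ equals $K^-$ if $uu'\notin E(G)$, and it equals $-(K+K^+)$ if $uu'\in E(G)$. In the latter case $\{u,u',v\}$ is a triangle, and every triangle appears twice for each choice of $v$ among its vertices. Therefore,
\begin{equation}\label{eq:step2}
{\sum}'K={\sum}'\sigma(u,u')K^+-S_3-S_4.
\end{equation}
Finally, Proposition~\ref{prop:kernel}(ii), \eqref{eq:F}, and the definition of $M$ give in turn
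\begin{align}
{\sum}'\sigma(u,u')K^+&=\sum_v\int_0^1\big(\sigma(X_v^\theta,X_v^\theta)+2\sigma(X_v^\theta,Z_v^\theta)\big)\dth\notag\\
&=\sum_v\int_0^1\big(r(X_v^\theta)+2r(Z_v^\theta)\big)\dth-S_1\notag\\
&=\sum_v\sum_{u\in N(v)}(2+y_{uv})\,r(u)-S_2-S_1\notag\\
&=\sum_uD(u)\big(n-2d(u)\big)-S_2-S_1.\label{eq:step3}
\end{align}
Adding~\eqref{eq:step1}, \eqref{eq:step2}, and~\eqref{eq:step3}, we find
\[
\sum_v\int_0^1D_\theta(v)^2\dth=n\sum_vD(v)-S_1-S_2-S_3-S_4.
\]
The lemma follows, as $S_0=n^3-2n\sum_vD(v)+\sum_v\int_0^1D_\theta(v)^2\dth$.
\end{proof}

It remains to bound the five terms from below. We repeat the statement to be proved.

\thmgeneral*

\begin{proof}
By Proposition~\ref{prop:dual}, there is an admissible function $w$ with $w(E(G))=|E(G)|-\nu^*(G)$. As $D_\theta(v)\leq3d(v)$, we have $S_0\geq\sum_v((n-3d(v))^+)^2$. Lemma~\ref{lem:exchange} gives $S_1\geq-6\xi n$. Together with Proposition~\ref{prop:kernel}(iii), it also gives
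\[
S_2=\sum_v\int_0^{3/2}r\big(\{u\in N(v):M(y_{uv})>\tau\}\big)\,\mathrm{d}\tau\geq-3\xi n.
\]
We have $S_3\geq0$ by definition, and $S_4\geq0$ by Lemma~\ref{lem:triangle}. Substituting these bounds into Lemma~\ref{lem:identity} and dividing by $6n$ completes the proof.
\end{proof}

Theorem~\ref{thm:packing} follows by taking $\xi=0$.

\section{Grouping arc reversals into inversions}\label{sec:grouping}

We now turn a fractional triangle packing of a back graph into a short sequence of inversions. Fix $p\geq3$, and let $t_2=\lfloor p^2/4\rfloor$ and $t_3=\lfloor p^2/3\rfloor$. Since $p^2\geq9$, we have
\begin{equation}\label{eq:turan}
2t_3\leq\tfrac23p^2\leq\tfrac34(p^2-1)\leq3t_2.
\end{equation}
Write $p=p_1+p_2+p_3$ with integer summands as equal as possible, so that $p_1p_2+p_2p_3+p_3p_1=t_3$. Let
\[
H_2=K_{2\lfloor p/2\rfloor,\,2\lceil p/2\rceil}\qquad\text{and}\qquad H_3=K_{2p_1,\,2p_2,\,2p_3}.
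\]
These graphs have $4t_2$ and $4t_3$ edges, respectively. Complete bipartite graphs are used for the same purpose in~\cite{yuster}; see also~\cite{bangjensen,havet}.

\begin{proposition}\label{prop:gadget}
For every copy of $H_2$ or $H_3$ on the vertices of a tournament, there are four \leqp{p}-inversions that together reverse the arcs along its edges and no other arc.
\end{proposition}
\begin{proof}
Split the parts into halves $A_0,A_1$ and $B_0,B_1$, and for $H_3$ also $C_0,C_1$. For all $i,j\in\mathbb{Z}_2$, invert $A_i\cup B_j$ in the case of $H_2$, and $A_i\cup B_j\cup C_{i+j}$ in the case of $H_3$. Two vertices of different parts lie together in exactly one of these sets. Two vertices of the same part lie together in two of them or in none.
\end{proof}

The next lemma is a routine use of Theorem~\ref{thm:blowups}. For $p=3$ one can avoid it by packing triangles instead of copies of $H_3$.

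\begin{lemma}\label{lem:octahedra}
Every graph $G$ on $n$ vertices satisfies $4t_3\cdot\nu_{H_3}(G)\geq3\nu^*(G)-o(n^2)$.
\end{lemma}
\begin{proof}
Fix a positive integer $q$. Take a function $E(G)\to[0,1]$ of total weight $\nu^*_{H_3}(G)$ that gives each copy of $H_3$ weight at least $1$, and let $x$ be obtained by rounding its values up to multiples of $1/q$. Call a triangle {\it bad} if its weight under $x$ is less than $3/(4t_3)$. Let $\mathcal B$ be a maximal family of edge-disjoint bad triangles.

\begin{claim}
We have $|\mathcal B|=o(n^2)$.
\end{claim}
\begin{proofclaim}
Suppose that $\mathcal B$ is not empty. At least $|\mathcal B|/(q+1)^3$ of its triangles carry the same three values, say $x_{12},x_{23},x_{13}$. Partition $V(G)$ uniformly at random into $V_1,V_2,V_3$, and let $G'$ consist of the edges of value $x_{ij}$ between $V_i$ and $V_j$, for all $i<j$. Each of our triangles lies in $G'$ with probability at least $\frac1{27}$. So for some partition, $\nu_{K_3}(G')\geq|\mathcal B|/(27(q+1)^3)$.

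Suppose that $G'$ contains $K_{2p,2p,2p}$. Its parts then lie in $V_1$, $V_2$, and $V_3$. Placing the parts of $H_3$ into them in the three cyclic ways gives three copies of $H_3$ of total weight $4t_3(x_{12}+x_{23}+x_{13})<3$, contrary to the choice of $x$. The claim thus follows from Theorem~\ref{thm:blowups}(ii).
\end{proofclaim}

Give weight $1$ to the edges of the triangles in $\mathcal B$, and weight $\min\{1,\frac43t_3\,x(e)\}$ to every other edge $e$. Every triangle now has weight at least $1$, so
\[
\nu^*(G)\leq\tfrac43t_3\big(\nu_{H_3}^*(G)+n^2/q\big)+3|\mathcal B|.
\]
Since $q$ is arbitrary, the claim and Theorem~\ref{thm:HR} give the statement.
\end{proof}

\begin{lemma}\label{lem:grouping}
Let $G$ be the back graph of any ordering of a tournament $T$ on $n$ vertices. Then
\[
\acinv{p}(T)\leq\frac{3}{2t_3}\big(|E(G)|-\nu^*(G)\big)+o(n^2).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:octahedra}, $G$ contains edge-disjoint copies of $H_3$ that cover $m\geq3\nu^*(G)-o(n^2)$ edges. From the other edges, remove copies of $H_2$ for as long as possible. By Theorem~\ref{thm:blowups}(i), only $o(n^2)$ edges are left, and we reverse these one at a time. The copies are reversed using Proposition~\ref{prop:gadget}. This makes $T$ acyclic, and by~\eqref{eq:turan} the number of inversions is at most
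\[
\frac m{t_3}+\frac{|E(G)|-m}{t_2}+o(n^2)\leq\frac{3|E(G)|-m}{2t_3}+o(n^2).
\]
The lower bound on $m$ yields the statement.
\end{proof}

We can now conclude the general upper bound.

\thmallp*

\begin{proof}
Apply Lemma~\ref{lem:grouping} to an optimal ordering and use Theorem~\ref{thm:packing}.
\end{proof}

Theorem~\ref{thm:main} follows: the upper bound is the case $p=3$, and the lower bound is~\eqref{eq:lower} for quasi-random tournaments.

\section{Characterising the extremal tournaments}\label{sec:extremal}

In this section, we prove the second half of Conjecture~\ref{conj:yuster}.

\thmextremal*

The proof examines when all five terms of Lemma~\ref{lem:identity} can be small. If the tournament is not quasi-random, we find many vertices with almost the same neighborhood in the graph of heavy edges. Moving this neighborhood to one end of the ordering costs almost nothing, but leaves many vertices with degree below $n/3$ in the back graph. This contradicts Theorem~\ref{thm:general}.

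We first record what it means for Lemma~\ref{lem:exchange} to be almost tight.

\begin{lemma}\label{lem:tight}
Let $\pi$ be optimal, let $X\subseteq Z\subseteq V$ and $R=V\setminus Z$, and let $B\subseteq R$. For every integer $t$ with $1\leq t\leq n$, we have
\[
\sigma(B,X)-\sigma(B,R)\leq t\cdot F(X,Z)+4n^2/t.
\]
\end{lemma}
\begin{proof}
For every $B'\subseteq R$, Lemma~\ref{lem:exchange} and~\eqref{eq:F} give
\[
0\leq F(X\cup B',Z\cup B')=F(X,Z)-\sigma(B',X)+\sigma(B',R)-\sigma(B',B').
\]
Hence $\sigma(B',X)-\sigma(B',R)\leq F(X,Z)+|B'|^2$. Split $B$ into $t$ sets of size at most $2n/t$ and add up the resulting inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Quasi-random sequences attain the value by~\eqref{eq:lower} and Theorem~\ref{thm:main}. For the converse, suppose that for some fixed $\epsilon>0$ there are tournaments $T$ of arbitrarily large order $n$ with
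\[
\acinv{3}(T)\geq\tfrac1{12}n^2-o(n^2)\qquad\text{and}\qquad\fas(T)\leq(\tfrac14-\epsilon)n^2.
\]
Asymptotic notation refers to this sequence, and we pass to subsequences when needed. By Lemma~\ref{lem:grouping} with $p=3$, the back graph $G'$ of every ordering of $T$ satisfies
\begin{equation}\label{eq:allorders}
|E(G')|-\nu^*(G')\geq\tfrac16n^2-o(n^2).
\end{equation}

Let $\pi$ be an optimal ordering with back graph $G$, and let $w$ be an admissible function of maximum total weight. We use the notation of Section~\ref{sec:identity}. By Lemma~\ref{lem:exchange}, the functions $F$ and $r$ are nonnegative. So all summands of $S_0,\dots,S_4$ are nonnegative, and Lemma~\ref{lem:identity} together with~\eqref{eq:allorders} shows that each $S_i$ is $o(n^3)$. By averaging, there is $\theta\in[\frac12,\frac34]$ such that, with $X_v=X_v^\theta$ and $Z_v=Z_v^\theta$,
\begin{equation}\label{eq:small}
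\sum_{v\in V}\Big(F(X_v,X_v)+F(X_v,Z_v)+\big(n-D_\theta(v)\big)^2+\big(n-D_{\theta/4}(v)\big)^2\Big)=o(n^3).
\end{equation}
Let $Q_v=Z_v\setminus X_v$ and $R_v=V\setminus Z_v$. We apply Lemma~\ref{lem:tight} to the pairs $(X_v,X_v)$ and $(X_v,Z_v)$, with $t$ tending to infinity slowly enough. This gives
\begin{align}
\sum_v\big(2\sigma(Q_v,X_v)-r(Q_v)\big)&\leq o(n^3),\label{eq:first1}\\
\sum_v\sum_{u\in R_v}\big(\sigma(u,X_v)-\sigma(u,R_v)\big)^+&=o(n^3).\label{eq:first2}
\end{align}

An edge $uv$ of $G$ is {\it heavy} if $y_{uv}>\theta$, {\it light} if $y_{uv}<-\frac{15}8$, and {\it medium} otherwise. Thus $X_v$ is the set of vertices joined to $v$ by a heavy edge, and no triangle consists of heavy edges. Let $U=\{u\in V:r(u)\geq2\epsilon n\}$. We have $r(V)=n^2-4\fas(T)\geq4\epsilon n^2$ and $r(u)\leq n$ for all $u$, so $|U|\geq2\epsilon n$.

\begin{claim}\label{claim:medium}
Only $o(n^2)$ medium edges meet $U$.
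\end{claim}
\begin{proofclaim}
By~\eqref{eq:F}, we have $r(Q_v)-\sigma(Q_v,X_v)=F(X_v,Z_v)-F(X_v,X_v)\leq F(X_v,Z_v)$. Hence
\[
r(Q_v)\leq2F(X_v,Z_v)+\big(2\sigma(Q_v,X_v)-r(Q_v)\big),
\]
and $\sum_vr(Q_v)=o(n^3)$ by~\eqref{eq:small} and~\eqref{eq:first1}. Consider a medium edge $uv$ with $u\in U$. If $y_{uv}\geq-\theta/2$, it contributes at least $2\epsilon n$ to $r(Q_v)$. Otherwise $-\frac{15}8\leq y_{uv}\leq-\frac14$, and it contributes at least $\epsilon n/4$ to $S_2$ by Proposition~\ref{prop:kernel}(iii). The claim follows.
\end{proofclaim}

Light edges do not contribute to $D_\theta$. By Claim~\ref{claim:medium} and~\eqref{eq:small}, after deleting $o(n)$ vertices from $U$ we may therefore assume that every $u\in U$ meets $o(n)$ medium edges and satisfies
\begin{equation}\label{eq:third}
|X_u|=\tfrac13n+o(n).
\end{equation}
A pair $(u,v)\in U\times V$ is a {\it twin pair} if $|X_u\XOR X_v|\leq\epsilon n/4$.

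\begin{claim}\label{claim:twins}
Along a subsequence, there are $\Omega(n^2)$ twin pairs.
\end{claim}
\begin{proofclaim}
We may assume that one of the following two cases holds.

\medskip
\noindent{\bf Case 1:} {\it $\Omega(n^2)$ light edges meet $U$.}
\medskip

Let $uv$ be any light edge and let $z\in X_u\setminus X_v$. If $zv\notin E(G)$, then $S_3$ contains the summand $K(y_{zu},y_{vu})^-$, which is at least $1$ by Proposition~\ref{prop:kernel}(i). If $zv\in E(G)$, then the sum of $y$ over the triangle $\{u,v,z\}$ is at most $1+\frac34-\frac{15}8=-\frac18$. By Lemma~\ref{lem:triangle}, this triangle contributes at least $\frac18$ to $S_4$. Each set of three vertices is counted at most six times. So the sum of $|X_u\XOR X_v|$ over all light edges $uv$ is $o(n^3)$, and all but $o(n^2)$ of the light edges meeting $U$ give twin pairs.

\medskip
\noindent{\bf Case 2:} {\it $o(n^2)$ light edges meet $U$.}
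\medskip

After deleting another $o(n)$ vertices from $U$, every $u\in U$ meets only $o(n)$ edges that are not heavy. By~\eqref{eq:third}, we then have $r(u)=\frac13n+o(n)$. Let $\eta=\epsilon^2/96$, and for $(u,v)\in U\times V$ let
\[
m(u,v)=\sigma(u,X_v)-\sigma(u,R_v)=\sigma(u,X_v)+\sigma(u,Z_v)-r(u).
\]
We show that $m(u,v)$ usually tells whether $u\in X_v$.

Suppose that $u\in X_v$. No heavy edge joins $u$ to $Z_v$, as it would form a triangle with $v$ on which the sum of $y$ exceeds $2\theta-\theta/2>0$. Hence $m(u,v)=|X_v|+|Z_v|-\frac13n+o(n)$. Only the vertices of $Z_v$ contribute to $D_{\theta/4}(v)$, so $3|Z_v|\geq D_{\theta/4}(v)$. By~\eqref{eq:small}, we get $m(u,v)\geq|X_v|-o(n)$ unless $v$ lies in a set of $o(n)$ exceptional vertices. Moreover, at most $4\eta n^2$ pairs satisfy both $u\in X_v$ and $|X_v|<4\eta n$.

Among the pairs with $u\notin X_v$, only $o(n^2)$ have $u\in Q_v$, by Claim~\ref{claim:medium}. Only $o(n^2)$ have $u\in R_v$ and $m(u,v)>\eta n$, by~\eqref{eq:first2}. Altogether, all but $4\eta n^2+o(n^2)$ pairs $(u,v)\in U\times V$ satisfy
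\begin{equation}\label{eq:margin}
m(u,v)\geq3\eta n\ \text{ if }u\in X_v,\qquad m(u,v)\leq\eta n\ \text{ if }u\notin X_v.
\end{equation}

Let $\ell=\lceil\eta^{-3}\rceil$, and choose $z_1,\dots,z_\ell\in V$ independently and uniformly at random. The random variable
\[
\widetilde m(u,v)=\frac n\ell\Big(\sum_{i:\,z_i\in X_v}\sigma(u,z_i)-\sum_{i:\,z_i\in R_v}\sigma(u,z_i)\Big)
\]
has mean $m(u,v)$ and variance at most $n^2/\ell$. By Chebyshev's inequality, we can fix $z_1,\dots,z_\ell$ so that $|\widetilde m(u,v)-m(u,v)|<\eta n$ for all but $\eta n^2$ pairs. For $u\in U$, let $\widetilde X_u=\{v\in V:\widetilde m(u,v)>2\eta n\}$. Since $u\in X_v$ if and only if $v\in X_u$, \eqref{eq:margin} gives
\[
\sum_{u\in U}|X_u\XOR\widetilde X_u|\leq6\eta n^2=\epsilon^2n^2/16
\]
for large $n$. Thus at least $\epsilon n$ vertices $u\in U$ satisfy $|X_u\XOR\widetilde X_u|\leq\epsilon n/8$. The set $\widetilde X_u$ depends only on the signs $\sigma(u,z_1),\dots,\sigma(u,z_\ell)$. So at least $2^{-\ell}\epsilon n$ of these vertices have the same set $\widetilde X_u$, and any two of them form a twin pair.
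\end{proofclaim}

By Claim~\ref{claim:twins} and~\eqref{eq:small}, there is a vertex $v$ with $F(X_v,X_v)=o(n^2)$ such that $(u,v)$ is a twin pair for $\Omega(n)$ vertices $u$. Let $\pi_1$ and $\pi_2$ be obtained from $\pi$ by moving $X_v$ to the front and to the end, respectively, keeping the order within $X_v$ and within $V\setminus X_v$. By~\eqref{eq:average}, their excesses add up to $F(X_v,X_v)$, so both are $o(n^2)$.

Let $(u,v)$ be a twin pair. By~\eqref{eq:third}, the sets $X_u$ and $X_v$ intersect, so $uv$ is not a heavy edge and $u\notin X_v$. Each arc between $u$ and $X_v$ is backward in exactly one of $\pi_1$ and $\pi_2$. As $d(u)\leq(\frac12-\epsilon)n$, the average of the degrees of $u$ in the two back graphs is
\[
d(u)-|N(u)\cap X_v|+\tfrac12|X_v|\leq d(u)-\tfrac12|X_u|+\tfrac12|X_u\XOR X_v|\leq\big(\tfrac13-\tfrac78\epsilon+o(1)\big)n.
\]
Consequently, the back graph $G'$ of $\pi_1$ or of $\pi_2$ has $\Omega(n)$ vertices of degree at most $(\frac13-\frac\epsilon2)n$. Theorem~\ref{thm:general} now gives $|E(G')|-\nu^*(G')\leq\frac16n^2-\Omega(n^2)$, which contradicts~\eqref{eq:allorders}.
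\end{proof}

\section{Conclusion}

We have determined $\acinv{3}(n)$ asymptotically and shown that the extremal tournaments are exactly the quasi-random ones. We end with three questions that our methods do not answer.

Random tournaments are now known to be extremal for $p\in\{2,3\}$, while they are not for large $p$ by Theorem~\ref{thm:yuster}. In the next case, Theorems~\ref{thm:yuster} and~\ref{thm:allp} place $\acinv{4}(n)/n^2$ between $\frac1{24}-o(1)$ and $\frac1{20}+o(1)$.

\begin{question}
Is it true that $\acinv{4}(n)=(\frac1{24}+o(1))n^2$?
\end{question}

Theorem~\ref{thm:packing} is exact, and the error term of Theorem~\ref{thm:main} arises only when the arc reversals are grouped. It might be possible to remove it.

\begin{question}
Does $\acinv{3}(n)\leq\frac1{12}n^2$ hold for all large $n$?
\end{question}

Finally, our proof of Theorem~\ref{thm:extremal} gives only a weak dependence between the two deficits.

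\begin{question}
Is there a constant $c>0$ such that, for every $\epsilon>0$, every tournament $T$ on $n$ vertices with $\fas(T)\leq(\frac14-\epsilon)n^2$ satisfies $\acinv{3}(T)\leq(\frac1{12}-c\epsilon+o(1))n^2$?
\end{question}

\end{document}
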